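\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\bf\Large Global structure of the quantum corrected Schwarzschild spacetime in the $s$-wave approximation}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine analytically the global geometry of the static semiclassical Schwarzschild solution in the Boulware state. We work in the $s$-wave approximation with backscattering, where this solution was known only numerically. We prove that each mass fixes a unique asymptotically flat solution. For every mass above the Planck mass the radial function has exactly one bounce, while for small enough mass it has none. The singularity at finite radius and finite redshift reported in the literature is incompatible with the field equations. The spacetime ends instead at a timelike curvature singularity of infinite area and infinite redshift, whose asymptotic form we derive. For large mass we compute the radius, redshift and curvature of the bounce and its distance to the singularity, which is far below the Planck length.
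\end{abstract}

\section{Introduction}

A mass polarizes the vacuum of the quantum fields around it, and the polarization acts back on the geometry through the semiclassical Einstein equations
\be
G_{\mu\nu}=\frac{8\pi G}{c^4}\langle\Psi|T_{\mu\nu}|\Psi\rangle\ .
\ee
A static and asymptotically flat configuration calls for the Boulware state \cite{boulware}. On the Schwarzschild background its stress tensor blows up at $r_S=2GM/c^2$ \cite{cf}, so an expansion in $\hbar$ cannot tell what takes the place of the horizon.

Fabbri, Farese, Navarro-Salas, Olmo and Sanchis-Alepuz \cite{F1,F2} studied this question for the $s$-wave of a massless, minimally coupled scalar field. Their numerical integration showed that the radial function bounces just outside $r_S$. Past the bounce they reported a timelike singularity at a finite radius $r_M$, caused by a branching point in the tortoise coordinate $x$,
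\be\label{branch}
r\approx r_M-\beta\,(x-x_M)^{2/3}\ ,
\ee
with all metric components finite. The picture of a singularity at finite radius and redshift has been adopted in later discussions \cite{abbg}.

Most subsequent progress concerns the Polyakov approximation, which discards the potential barrier of the $s$-wave and lowers the order of the equations. There the bounce is followed by a null singularity at infinite radius \cite{F2}. Ho and Matsuo \cite{hm} derived the absence of a horizon and estimated the order of magnitude of the redshift at the bounce. Arrechea, Barcel\'o, Carballo-Rubio and Garay \cite{abcg} established the form and uniqueness of the solutions of a regularized version of the model. Negative central charge \cite{dmn}, time evolution \cite{kain} and solvable two-dimensional analogues \cite{pss} have also been examined. In four dimensions a bounce appears in a local analysis \cite{bss}, and numerically when the trace anomaly is combined with an assumed equation of state \cite{bdn}. The dilaton-coupled field has been revisited with other prescriptions for the stress tensor \cite{hm,wuxu}. To our knowledge, however, there is no global analytic treatment of the full $s$-wave equations of \cite{F1,F2}.

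We give such a treatment here. It confirms the bounce and corrects the description of the singularity. In section 2 we rewrite the equations and show that they exclude (\ref{branch}). In section 3 we construct the asymptotically flat solutions, and in section 4 we follow them through the bounce to the singularity. Section 5 gives quantitative results for large mass, and section 6 contains some closing remarks.

\section{$S$-wave equations in the Boulware state}

We write the metric as
\be
ds^2=e^{2\rho(x)}(-c^2dt^2+dx^2)+r^2(x)\,d\Omega^2\ ,\qquad r=\sqrt\lambda\,e^{-\phi}\ ,\qquad \lambda=\frac{l_P^2}{12\pi}\ ,
\ee
where $l_P$ is the Planck length. In \cite{F1,F2} the Boulware state is defined by the vanishing of the normal ordered components $\langle:\!T_{\pm\pm}\!:\rangle$ in these coordinates. The resulting equations, which are our starting point, are
\begin{align}
\phi_{xx}-\phi_x^2-2\rho_x\phi_x&=e^{2\phi}\left[\rho_{xx}-\rho_x^2+6\rho_x\phi_x+6\rho\phi_x^2\right],\label{s1}\\
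\phi_{xx}-2\phi_x^2+\lambda^{-1}e^{2(\phi+\rho)}&=e^{2\phi}\left[\rho_{xx}-3(\phi_{xx}-\phi_x^2)\right],\label{s2}\\
\phi_{xx}-\phi_x^2-\rho_{xx}&=e^{2\phi}\Big[3\rho_{xx}+6\rho_x\phi_x+6\rho\phi_{xx}+\frac32\frac{(\phi_{xx}-\phi_x^2)_x}{\phi_x}\Big].\label{s3}
\end{align}
From now on lengths are measured in units of $\sqrt\lambda$, unless $\lambda$ or $l_P$ is displayed. The radius is then $z=e^{-\phi}$, and a prime denotes $d/dx$. We define
\begin{gather}
E=e^{2\rho},\qquad u=\frac{z'}{z},\qquad P=\rho',\qquad V=\frac{z''}{z}=u'+u^2,\qquad K=-\rho'',\nonumber\\
h=z^2+3,\qquad \Delta=h^2-z^2+6\rho\ .
\end{gather}
Here $V$ is the potential barrier felt by the $s$-wave. Equations (\ref{s1}) and (\ref{s2}) become
\begin{align}
z^2V&=K+P^2+2hPu-6\rho u^2\ ,\label{e1}\\
hV&=K+E-z^2u^2\ .\label{e2}
\end{align}
We also use the combination $\chi=\rho+z^2/2+3\ln z$, an analogue of the field redefinition of the RST model \cite{rst}, and its derivative $W=\chi'=P+hu$. Subtracting (\ref{e1}) from (\ref{e2}), and rewriting (\ref{e2}), we get
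\begin{align}
3V&=E-P^2-2hPu-(z^2-6\rho)u^2=E-W^2+\Delta u^2\ ,\label{e3}\\
W'&=E-3u^2\ .\label{eW}
\end{align}
Differentiation of (\ref{e3}) and (\ref{e2}) gives
\be\label{eVK}
V'=\tfrac23u\Gamma\ ,\qquad K'=\tfrac23hu\Gamma+4z^2uV-2PE\ ,
\ee
where
\begin{align}
\Gamma&=\Delta V-S=(z^2+2)K-2z^2Pu-P^2+6\rho V\ ,\label{Gam}\\
S&=hE-6Pu-(hz^2-6\rho)u^2\ .\label{S}
\end{align}
The first equation in (\ref{eVK}) is just (\ref{s3}), which therefore follows from the other two. One more differentiation, using the last form of $\Gamma$, gives
\be\label{dGam}
\Gamma'=\tfrac23(\Delta-3)u\Gamma+4z^2u\,[K+(z^2+2)V]-2P(hE-6V)\ .
\ee

Two geometric quantities will be needed. The first is $\mu=z(1-z'^2/E)$, twice the Misner--Sharp mass. It obeys
\be\label{mass}
\mu'=-\frac{z'Q}{E}\ ,\qquad Q=\Big(2-\frac3{z^2}\Big)K-\frac{18Pu}{z^2}+\Big(1-\frac3{z^2}\Big)(P^2-6\rho u^2)\ .
\ee
The second is the four-dimensional Ricci scalar,
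\be\label{ricci}
R=\frac2E\Big[\Big(1-\frac1{z^2}\Big)K-\Big(1-\frac3{z^2}\Big)V\Big]\ .
\ee

The following two facts hold for any boundary conditions.
\begin{itemize}
\item {\bf Continuation property.} If on a finite interval of $x$ the functions $\ln z$ and $\rho$ are monotonic and bounded, the solution continues regularly through the endpoints.

Indeed, (\ref{e2}) and (\ref{e3}) express $z''$ and $\rho''$ as quadratic polynomials in $z'$ and $\rho'$, with coefficients analytic in $\rho$ and $z>0$. Hence $D=(1+z'^2+\rho'^2)^{1/2}$ satisfies $|(\ln D)'|\le CD$ for some constant $C$. By monotonicity and boundedness $D$ is integrable. It is then bounded, and the solution stays in a compact set where the equations are regular.

\item {\bf Absence of a branching point.} No solution behaves as in (\ref{branch}), with $r'\propto(x-x_M)^{-1/3}$, $r_M>0$ and $g_{00}$ bounded.

In that case $u^2$ would be integrable up to $x_M$. By (\ref{eW}) $W$ would be bounded, and so would $\chi$, $\rho$ and $\Delta$. Then (\ref{e3}) would make $u'=V-u^2$ integrable, although $u$ is unbounded.
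\end{itemize}

\section{Asymptotically flat solutions}

The mass enters through
\be
b=\frac{r_S}{\sqrt\lambda}=\sqrt{48\pi}\,\frac{M}{m_P}\ ,
\ee
where $m_P$ is the Planck mass. We impose the Schwarzschild fall-off as $x\to+\infty$:
\be\label{bc}
z'\to1\ ,\qquad \rho\to0\ ,\qquad z^2\rho'\to b/2\ ,\qquad \rho''=O(z^{-3})\ .
\ee
We shall establish two properties.
\begin{itemize}
\item {\bf Existence and uniqueness.} For each real $b$ exactly one solution obeys (\ref{bc}), up to translations of $x$.
\item {\bf No bounce for small mass.} There is a $b_0>0$ such that, for $|b|<b_0$, the radial function decreases monotonically from infinity to zero.
\end{itemize}

Where $u>0$ we can take $z$ as the independent variable and set
\be
\psi=\frac Pu\ ,\qquad \delta=\frac K{u^2}-2\psi\ ,\qquad \nu=\frac V{u^2}\ ,\qquad A=\frac E{u^2}\ .
\ee
Equations (\ref{e1}) and (\ref{e2}) give $\nu=2\psi+(\delta+8\psi+\psi^2-6\rho)/z^2$ and $A=z^2+h\nu-\delta-2\psi$. Thus $y=(\rho,\psi,\delta)$ determines $u$ and $P$ whenever $A>0$. By (\ref{eVK}) the field equations are equivalent to
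\be\label{red}
z\rho_z=\psi\ ,\qquad z\psi_z=-\psi-\delta-\psi\nu\ ,\qquad z\delta_z=\tfrac23z^4\delta+z^2N\ .
\ee
Here $N$ is a polynomial in $y$ and $z^{-2}$ of the form
\be
N=\tfrac{26}3\psi+\tfrac{10}3\delta+O(|y|^2+|y|/z^2)\ .
\ee
Conditions (\ref{bc}) imply $y=O(1/z)$, which excludes the growing mode $e^{z^4/6}$ of the last equation. Therefore
\begin{gather}
\rho=-\int_z^\infty\frac{\psi}{\zeta}\,d\zeta\ ,\qquad z\psi=\frac b2+\int_z^\infty(\delta+\psi\nu)\,d\zeta\ ,\nonumber\\
\delta=-\int_z^\infty e^{(z^4-\zeta^4)/6}\,\zeta N\,d\zeta\ .\label{int}
\end{gather}
Since $\int_z^\infty e^{(z^4-\zeta^4)/6}d\zeta=\frac3{2z^3}[1+O(z^{-4})]$, we have $\delta=O(z^{-3})$, and all the integrals converge.

Consider the ball $\|y\|\le|b|+1$ of continuous functions with the norm
\be
\|y\|=\sup_{z\ge Z}\max\{\tfrac12z|\rho|,\ z|\psi|,\ z^2|\delta|\}\ .
\ee
On this ball the three components of the map defined by (\ref{int}) have Lipschitz constants $1/2$, $O(1/Z)$ and $O(1/Z)$. The image of $y=0$ has norm $|b|/2$. For large $Z$ the map is therefore a contraction of the ball into itself, and its fixed point depends continuously on $b$. The fixed point has $A=z^2+O(z)$, so it satisfies (\ref{bc}). Conversely, any solution of (\ref{bc}) lies in the ball once $Z$ is large. This proves existence and uniqueness. It also gives
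\be\label{delta}
\delta=-\frac{13\psi}{z^2}+O(z^{-4})\ .
\ee

For the second property we use the variables $(z^2,A,\rho,\psi)$. They obey an autonomous polynomial system in $\ln z$, with
\be
zA_z=2A(1+\psi-\nu)\ ,\qquad z\psi_z=\psi-\psi\nu-h\nu+A-z^2\ ,
\ee
and $3\nu=A-z^2-\psi^2-2h\psi+6\rho$. At the origin the second equation linearizes to $z\psi_z=7\psi-6\rho$, so the eigenvalues of the system are $2,2,1,6$. The origin thus attracts an open set of orbits as $\ln z\to-\infty$. Flat space ($b=0$, $A=z^2$, $\rho=\psi=0$) is one of them, and by continuity so are the solutions with small $|b|$. Along these orbits $A$ is finite and positive, so $u>0$ for all $z>0$.

\section{Global semiclassical solution}

In the classical solution $r(x)$ is monotonic, and both $x$ and $\rho$ tend to $-\infty$ as $r\to r_S$. We now assume $b\ge12$, which includes every $M\ge m_P$. The maximal static solution then has the following features. We write $\simeq$ when the ratio of the two sides tends to one.
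\begin{itemize}
\item {\bf A single bounce and no horizon.} The solution is regular on a half-line $x_M<x<\infty$, with $x_M$ finite, and $\rho'>0$ throughout. The radial function has exactly one critical point. It is a non-degenerate minimum at some $x_B>x_M$, and $r_B>r_S$.

\item {\bf A timelike singularity of infinite area.} As $x\to x_M$ the radius diverges and $g_{00}$ vanishes, according to
\begin{align}
\ln\frac1{x-x_M}&=\frac{z^4}{12}+\frac{z^2}3+O(\ln^2z)\ ,\label{R1}\\
e^{2\rho}&=C_M\,z^{-6}e^{-z^2}\,[1+O(z^{-4})]\ ,\label{R2}
\end{align}
with $C_M>0$. The proper distance $\ell$ to $x_M$ is finite, and
\be\label{R3}
R\simeq\frac{6\lambda}{r^2\ell^2}\to+\infty\ .
\ee
\end{itemize}
The law that replaces (\ref{branch}) is therefore $z\simeq[-12\ln(x-x_M)]^{1/4}$. We prove these statements in three steps, moving inwards from infinity.

\subsection{From infinity to the bounce}

While $P>0$ we use $\rho$ as the independent variable and denote $d/d\rho$ by a dot. Let
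\be
q=\frac uP\ ,\qquad (k,n,\epsilon,\gamma)=\frac{(K,V,E,\Gamma)}{P^2}\ ,\qquad j=k-2q\ .
\ee
The function $j$ vanishes for the classical solution. The relations of section 2 read
\begin{align}
z^2n&=k+1+2hq-6\rho q^2\ ,\label{n}\\
\epsilon&=z^2q^2+hn-k=1+2hq+(z^2-6\rho)q^2+3n\ ,\label{eps}\\
\gamma&=(z^2+2)j+4q-1+6\rho n\ ,\label{gam}\\
\dot k&=\tfrac23hq\gamma+4z^2qn-2\epsilon+2k^2\ ,\label{dk}\\
\dot q&=n+q(k-q)\ ,\qquad \dot z=zq\ ,\qquad \frac{d}{d\rho}\ln(z^2P)=-j\ .\label{dq}
\end{align}
The argument rests on the positivity of
\be
J=j+\frac{16q-2}{z^2}\ .
\ee
At large $z$ we have $q=1/\psi\to\infty$, and (\ref{delta}) gives $j=\delta q^2\simeq-13q/z^2$. So $J>0$ there. Let $(x_B,\infty)$ be the largest interval on which the solution exists and
\be\label{boot}
u>0\ ,\qquad P>0\ ,\qquad z>b\ ,\qquad J>0\ .
\ee

On this interval $\rho<0$ and $k>17q/9$. Equations (\ref{n}), (\ref{eps}) and (\ref{dq}) then give
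\be\label{easy}
n>\max\{2q,z^{-2}\}\ ,\qquad \epsilon>1\ ,\qquad \dot q>n+\tfrac89q^2\ .
\ee
The last inequality implies $d(1/q)/d\rho<-8/9$. Integration from infinity, where $1/q$ and $\rho$ vanish, yields
\be\label{rq}
|\rho|\,q\le\tfrac98\ .
\ee
In the same way $j>-16q/z^2$ gives $\ln(2z^2P/b)>-8/z^2$. Since $\epsilon>1$ means $e^\rho>P$, we find
\be\label{rhob}
|\rho|<-\ln P<\ln\frac{2z^2}b+\frac8{z^2}<\frac{z^2}{40}\ ,
\ee
where the last step uses $z>b\ge12$.

Because $K>0$, $P$ grows inwards. Hence $\rho$ decreases inwards at least linearly in $x$, while $\rho>\ln P$ bounds it from below. It follows that $x_B$ is finite, and the continuation property shows that the solution is regular there. One of the inequalities (\ref{boot}) must then become an equality at $x_B$.

It is not $P>0$, since $P$ grows inwards. It is not $z>b$ either. In (\ref{mass}) we have $Q>0$, so $\mu$ grows strictly inwards from its value $b$ at infinity, and $z\ge\mu$.

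Suppose next that $J=0$ at $x_B$. There $q\le k\le2q+2/z^2$ and $\dot q>0$. Equations (\ref{n})--(\ref{gam}) and (\ref{rq}) give
\begin{gather}
\gamma\le2-12q\ ,\qquad z^2n\le2+(2z^2+15)q\ ,\nonumber\\
\epsilon\ge1+2hq+z^2q^2\ ,\qquad 2k^2\le16q^2+16z^{-4}\ .
\end{gather}
Inserting these bounds in (\ref{dk}) we obtain
\be
\dot J\le\dot k+\frac{4q}{z^2}\le-(2z^2-52)\,q^2-\Big(\frac{8z^2}3-\frac4{z^2}\Big)q-\Big(2-\frac{16}{z^4}\Big)<0\ .
\ee
This is impossible, because $J>0$ for $\rho>\rho_B$. (A subscript $B$ denotes the value at $x_B$.)

The remaining possibility is $u_B=0$, with $z_B>b$ and $J_B>0$. The last condition says that $k_B>2/z_B^2$. Then $n_B=(1+k_B)/z_B^2>0$, so $x_B$ is a non-degenerate minimum of $z$. Moreover (\ref{gam}) and (\ref{rhob}) give $\gamma_B\ge(z_B^2+2)k_B-1-\frac3{20}(1+k_B)>0$. In summary,
\be\label{data}
P_B,\ K_B,\ V_B,\ \Gamma_B>0\ .
\ee

\subsection{Beyond the bounce}

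Set $s=x_B-x$ and $v=-u$. By (\ref{data}), $v$ and $\Gamma$ are positive for small $s>0$. Let $(0,s_M)$ be the largest interval on which the solution exists and both remain positive. There (\ref{eVK}) and $dP/ds=K$ show that $V$, $K$ and $P$ increase with $s$, so $\rho$ decreases. Since $d^2z/ds^2=zV>0$, $v$ cannot return to zero.

From $V>0$ and (\ref{e3}) we have $P(P-2hv)<E$. This implies
\be\label{Pb}
P<2hv+\sqrt E\ ,\qquad \Big(1-\frac E{P_B^2}\Big)P<2hv\ .
\ee
We integrate the second inequality in $s$, starting where $e^\rho=P_B$, and get
\be
|\rho|\le-\ln P_B+\tfrac12+z^2-z_B^2+6\ln(z/z_B)\ .
\ee
This bound holds trivially while $e^\rho\ge P_B$. Together with (\ref{rhob}) it gives
\be\label{Db}
|\rho|\le\tfrac76z^2\ ,\qquad z^4-2z^2\le\Delta\le z^4+6z^2\ .
\ee
The first inequality in (\ref{Pb}), inserted in (\ref{S}), gives
\be\label{Sb}
S\le hE+6v\sqrt E-h(z^2-12)v^2\le(h+1)E\ .
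\ee

At a first zero of $\Gamma$ we would have $6V=6S/\Delta<hE$. Equation (\ref{dGam}) would then give $d\Gamma/ds>0$, which is absurd. So the solution cannot be continued past $s_M$.

Finally, $z\to\infty$ as $s\to s_M$. If $s_M=\infty$ this follows from convexity. If $s_M$ is finite and $z$ were bounded, $\rho$ would be bounded by (\ref{Db}), and the continuation property would extend the solution.

\subsection{The singularity}

We use $z$ as the variable again, with $\nu=V/v^2$, $A=E/v^2$ and $w=W/v$. From (\ref{e3})--(\ref{eVK}),
\begin{gather}
z\frac{d\ln V}{dz}=\frac23\Big(\Delta-\frac SV\Big)\ ,\qquad z\frac{d\ln v}{dz}=\nu-1\ ,\label{as1}\\
z\frac{dw}{dz}=3-A-(\nu-1)w\ ,\qquad 3\nu=\Delta+A-w^2\ .\label{as2}
\end{gather}
Since $S/V\le(h+1)E_B/V_B$, the first expression in (\ref{as1}) tends to $+\infty$. Now
\be
z\frac{d\ln\nu}{dz}=z\frac{d\ln V}{dz}+2-2\nu\ .
\ee
For any constant $C$, the right side exceeds $1$ whenever $\nu\le C$ and $z$ is large enough. Hence $\nu\to\infty$. Consequently $v$ grows, and $A$ decays, faster than any power of $z$.

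The equation for $w$ now has a bounded source and a damping coefficient that tends to infinity, so $w\to0$. This gives $\nu\simeq z^4/3$, and the same equation, written for $z^4w$, shows that $w=O(z^{-4})$. Since $z\,d\chi/dz=-w$, we conclude that $\chi={\rm const}+O(z^{-4})$, which is (\ref{R2}).

It follows that $\Delta=z^4+2z^2+O(\ln z)$, and (\ref{as1}) gives
\be
\ln v=\frac{z^4}{12}+\frac{z^2}3+O(\ln^2z)\ .
\ee
The integrals for the remaining coordinate distance and proper distance therefore converge. By l'H\^opital's rule,
\be
x-x_M=\int_z^\infty\frac{d\zeta}{\zeta v}\simeq\frac3{z^4v}\ ,\qquad \ell=\int_z^\infty\frac{\sqrt E\,d\zeta}{\zeta v}\simeq\frac{3\sqrt E}{z^4v}\ .
\ee
The first relation proves (\ref{R1}). It also shows that $x_M=x_B-s_M$ is finite, so the boundary is timelike. Lastly, (\ref{e2}) gives $K\simeq z^2V\simeq z^6v^2/3$. Then (\ref{ricci}) gives $R\simeq2z^6v^2/(3E)$, which is (\ref{R3}).

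\section{The large mass limit}

We now let $b\to\infty$ and write $\eta=b^{-2}\ln b$. In this section the constants implied by $O(\cdot)$ do not depend on $b$. We shall derive the following results.
\begin{itemize}
\item {\bf Redshift and radius of the bounce.}
\begin{align}
e^{\rho_B}&=\frac{\sqrt\lambda}{2r_S}\,[1+O(\eta)]\ ,\label{L1}\\
r_B&=r_S+\frac{\lambda}{2r_S}\Big[\ln\frac{2r_S}{\sqrt\lambda}+\frac94+O(\eta\ln b)\Big]\ .\label{L2}
\end{align}
\item {\bf Curvature at the bounce.}
\be\label{L3}
R_B\simeq\frac{12\pi}{r_S\,l_P}\ .
\ee
\item {\bf Distance from the bounce to the singularity.}
\be\label{L4}
x_B-x_M\simeq2\sqrt{3\lambda\ln b}\ ,\qquad \ell_B\simeq\frac{\lambda}{r_S}\sqrt{3\ln b}\ .
\ee
\end{itemize}

\subsection{Redshift and radius}

We first bound $j$ from above outside the bounce. Let $\tau=\rho-\rho_B$. By (\ref{easy}), $d(z^2q)/d\rho\ge1$, so $z^2q\ge\tau$. Using $n\ge2q$ and $k>0$ in (\ref{eps}), (\ref{dk}) and (\ref{dq}), we get
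\be
\frac{dj}{d\rho}\ge\tfrac23hq\gamma-2(h+1)n\ .
\ee
Where $0\le j\le1$, Eqs.~(\ref{n}) and (\ref{rq}) give $z^2n\le2+\frac{11}5z^2q$. With (\ref{rq}) and (\ref{rhob}) this implies $6|\rho|n<16$. Hence $\gamma\ge z^2j-17$, and also $2(h+1)n\le5+5z^2q$. So, where $25/b^2\le j\le1$,
\be
\frac{dj}{d\rho}\ge\tfrac23z^2q\,(z^2j-25)-5\ge\tfrac23b^2\tau\Big(j-\frac{25}{b^2}\Big)-5\ .
\ee
Near infinity $j$ is negative. Integrating inwards from any point where $j=25/b^2$ we find
\be\label{jb}
j-\frac{25}{b^2}\le5\int_\tau^\infty e^{b^2(\tau^2-\sigma^2)/3}d\sigma\le8\min\Big\{\frac1b,\frac1{b^2\tau}\Big\}\ .
\ee
This keeps $j$ strictly below $1$, so (\ref{jb}) holds in the whole exterior.

Restrict for the moment to $\rho\ge\max\{\rho_B,-2\ln b\}$. There (\ref{jb}) and $j>-16q/z^2$ give $\int|j|\,d\rho=O(\eta)$. By (\ref{dq}),
\be\label{Pas}
P=\frac b{2z^2}\,[1+O(\eta)]\ .
\ee
The function $Y=[z'+P/(2z)]/E$ tends to $1$ at infinity. From (\ref{n}), (\ref{dq}) and (\ref{rq}),
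\be
0\le\frac{d\ln Y}{d\rho}=\frac{k+11q-12\rho q^2}{1+2z^2q}\le|j|+\frac{14}{b^2}\ .
\ee
Therefore
\be\label{zas}
z'=EY-\frac P{2z}\ ,\qquad 1-O(\eta)\le Y\le1\ .
\ee
Integrating $d(b/z)/d\rho=-bz'/(z^2P)$ with (\ref{Pas}) and (\ref{zas}) we obtain
\be\label{bz}
\frac bz=1-E+O(\eta)\ .
\ee

If the value $\rho=-2\ln b$ were reached, we would have $P\simeq1/(2b)>e^\rho$ there, contradicting $\epsilon>1$. So $\rho_B>-2\ln b$, and the estimates hold up to the bounce. Setting $z'=0$ in (\ref{zas}) shows first that $E_B=O(b^{-2})$, and then that
\be\label{Bas}
\frac{z_B}b\ ,\quad 2bP_B\ ,\quad 4b^2E_B\ =\ 1+O(\eta)\ .
\ee
This proves (\ref{L1}).

To locate the bounce we integrate (\ref{mass}), noting that $\mu_B=z_B$. We have
\be
\frac Q{P^2}=(1+4q-6\rho q^2)\,[1+O(b^{-2})]+O(|j|)\ ,
\ee
and $z'P/E\le P=O(1/b)$. Thus
\be
z_B-b=[1+O(b^{-2})]\int_{\rho_B}^0\frac{z'P}E\,(1+4q-6\rho q^2)\,d\rho+O(\eta/b)\ .
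\ee
We evaluate the three terms with (\ref{Pas})--(\ref{Bas}), using $Pq=z'/z$, $0\le z'\le E$ and $z'=E+O(\eta)$. Up to errors $O(\eta\ln b/b)$,
\begin{align}
\int\frac{z'P}E\,d\rho&=\frac1{2b}\int(1-E)^2d\rho-\frac1{8b^3}\int\frac{d\rho}E=\frac1{2b}\Big(\ln2b-\frac34\Big)-\frac1{4b}\ ,\nonumber\\
4\int\frac{z'Pq}E\,d\rho&=\frac4b\int E(1-E)\,d\rho=\frac1b\ ,\\
6\int\frac{z'P|\rho|q^2}E\,d\rho&=\frac{12}b\int|\rho|E^2d\rho=\frac3{4b}\ .\nonumber
\end{align}
Their sum gives (\ref{L2}).

\subsection{Curvature}

Fix $T>0$ and consider the layer $0\le\xi\le T$, where $\xi=b\tau$. There
\be
1+2z^2q=\frac{2zEY}P=e^{2\tau}[1+O(\eta)]\ ,
\ee
so $z^2q=\xi/b+O(\eta)$. By (\ref{jb}), $0<bk\le9$ for large $b$. Equations (\ref{n})--(\ref{gam}) give $n=O(b^{-2})$, $\epsilon=1+O(1/b)$ and $\gamma=b^2k+O(1)$. Hence (\ref{dk}) becomes, uniformly in the layer,
\be
\frac{d(bk)}{d\xi}=\frac23\,\xi\,bk-2+o(1)\ .
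\ee
Its solution satisfies
\be
\Big|\,bk_B-2\int_0^Te^{-\xi^2/3}d\xi\,\Big|\le9e^{-T^2/3}+o(1)\ .
\ee
Letting first $b\to\infty$ and then $T\to\infty$ we find
\be\label{kB}
bk_B\to\sqrt{3\pi}\ .
\ee
By (\ref{ricci}), $R_B\simeq2k_B$. Restoring units gives (\ref{L3}).

\subsection{Distance to the singularity}

At the bounce $z_B^2V_B=P_B^2(1+k_B)$ and $E_B=P_B^2+3V_B$. With (\ref{Bas}) and (\ref{kB}) this gives
\be\label{VB}
z_B^4V_B\to\frac14\ ,\qquad \frac{E_B}{z_B^2}=V_B\Big[1-\frac{\sqrt{3\pi}+o(1)}b\Big]\ .
\ee
Beyond the bounce we use the variable $\theta=(z^4-z_B^4)/6$. Equation (\ref{eVK}) and $d^2z/ds^2=zV$ become
\be\label{th}
\frac{dV}{d\theta}=\frac\Delta{z^4}\Big(V-\frac S\Delta\Big)\ ,\qquad \Big(\frac{d\theta}{ds}\Big)^2=\frac43z^6\int_0^\theta\frac V{z^2}\,d\theta\ .
\ee

We begin with an upper bound on $s_M$. By (\ref{Db}), (\ref{Sb}) and (\ref{VB}), $S/\Delta\le V_B(1-1/b)$ for large $b$, while $\Delta/z^4\ge a\equiv1-2/b^2$. The first equation in (\ref{th}) then gives
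\be
V/V_B\ge\max\{1,\ e^{a\theta}/b\}\ .
\ee
The second gives $d\theta/ds\ge[1+o(1)]\sqrt{I/3}$, where $I=\int_0^\theta(V/V_B)\,d\theta$. We have $I\ge\theta$ always, and $I\ge e^{a(\theta-\theta_1)}$ for $\theta\ge\theta_1=a^{-1}\ln b$. Therefore
\be\label{up}
s_M\le[1+o(1)]\,\sqrt3\,\Big(2\sqrt{\theta_1}+\frac2a\Big)\simeq2\sqrt{3\ln b}\ ,\qquad \ell_B\le e^{\rho_B}s_M\ .
\ee

For the lower bound take $\theta\le\theta_0=\ln b-\ln\ln b$, so that $z/z_B=1+O(b^{-4}\ln b)$. As long as $V\le2V_B$, Eq.~(\ref{th}) gives $v^2=O(b^{-8}\ln b)$, and (\ref{Pb}) gives $P=O(1/b)$. By (\ref{up}), $E/E_B=1-O(\sqrt{\ln b}/b)$. Equations (\ref{S}) and (\ref{VB}) then show that $S/\Delta\ge V_B(1-C\sqrt{\ln b}/b)$ for some constant $C$. The first equation in (\ref{th}) now yields
\be
0\le\frac V{V_B}-1\le C\,\frac{\sqrt{\ln b}}b\,e^{(1+6/b^2)\theta_0}=O\Big(\frac1{\sqrt{\ln b}}\Big)\ .
\ee
So the condition $V\le2V_B$ persists up to $\theta_0$, and on this range $V\simeq V_B$ and $E\simeq E_B$ uniformly. Then $d\theta/ds\simeq\sqrt{\theta/3}$, and $\theta_0$ is reached at $s\simeq2\sqrt{3\ln b}$. This matches both bounds in (\ref{up}). With (\ref{L1}) it proves (\ref{L4}).

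\section{Final comments}

Two conclusions of \cite{F1,F2} are now established for every $M\ge m_P$: a bounce replaces the horizon, and the singularity behind it is timelike. The finite radius and finite redshift attributed to that singularity are not properties of the equations. As in the Polyakov approximation, the area diverges and $g_{00}$ vanishes. What backscattering does is to bring this boundary from $x=-\infty$ to a finite value of $x$. The radius grows only as the fourth root of a logarithm, which may be why it appeared finite in a numerical integration.

The two approximations also differ at the bounce itself. The redshift (\ref{L1}) has the order of magnitude estimated in \cite{hm} for the Polyakov theory. The curvature (\ref{L3}), however, exceeds the Polyakov scale $r_S^{-2}$ \cite{F2} by a factor of order $r_S/l_P$. The cause is the mode $e^{z^4/6}$ in (\ref{red}), which the Polyakov equations lack. Asymptotic flatness removes it from the exterior, but (\ref{VB}) shows that it is excited on crossing the bounce, and afterwards it drives the solution to the singularity. An instability of higher-derivative semiclassical equations has also been found in a dynamical four-dimensional model \cite{lt}.

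By uniqueness, a large static star whose exterior obeys (\ref{s1})--(\ref{s3}) must have its surface outside the bounce, or within the distance $\ell_B$ of it. Since $\ell_B/l_P\to0$ for large mass, the $s$-wave solution has no second side on which a semiclassical description can be trusted.

Our results concern Eqs.~(\ref{s1})--(\ref{s3}), with the definition of the Boulware state used in \cite{F1,F2}. They do not address the higher partial waves. They also leave open how the solutions with and without a bounce are connected in the sub-Planckian range $b_0\le b<12$.

\end{document}
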